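\documentclass[12pt]{article}

\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{enumitem}
\usepackage{parskip}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{defi*}{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{conj*}{Conjecture}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
{\renewcommand\theinnercustomthm{#1}\innercustomthm}
{\endinnercustomthm}

\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\CL}{CL}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\Cf}{\mathfrak C}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Bc}{\mathcal B}
\newcommand{\N}{\mathbb N}
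\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\title{Conjugator length in Thompson groups $T$ and $V$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that the conjugator length functions of Thompson groups $T$ and $V$ are exponential. This disproves a conjecture of Belk and Matucci, according to which the function is quadratic for $T$. More precisely, conjugator length is comparable to $qn^2$ among elements of $T$ with rotation number $p/q$, whereas in $V$ it is exponential inside every conjugacy class of elements of infinite order. We also determine, up to a multiplicative constant, the length of the shortest element of $T$ with a given rotation number.
\end{abstract}

\section*{Introduction}

Knowing that two elements of a group are conjugate says little about how hard it is to exhibit a conjugator. The invariant measuring this difficulty plays the role for the Conjugacy Problem that the Dehn function plays for the Word Problem. We refer to \cite{BRS} for a recent survey.

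\begin{defi*}[Conjugator length]
Let $G$ be a finitely generated group with word length $\norm{\,\cdot\,}_G$. For conjugate elements $g\sim h$, let $\cd_G(g,h)=\min\{\norm k_G \mid h=kgk^{-1}\}$. The conjugator length function of $G$ is
\[ \CL_G(n)=\max\bigl\{\cd_G(g,h)\;\big|\; g\sim h \text{ and } \norm g_G+\norm h_G\le n\bigr\}. \]
\end{defi*}

We will also use two refinements.
\begin{itemize}[leftmargin=7mm]
\item For a fixed $g\in G$, let $\CL_{G,g}(n)=\max\{\cd_G(g,h)\mid h\sim g,\ \norm h_G\le n\}$.
\item In Thompson group $T$, let $\CL_T^\rho(n)$ be defined as $\CL_T(n)$, using only elements with rotation number $\rho$. Rotation numbers in $T$ are rational \cite{GS}, and we always write them $\rho=p/q$ in lowest terms, with $0\le p<q$.
\end{itemize}

The Conjugacy Problem in Thompson groups has a long history. It was solved for $V$ by Higman \cite{Higman}, with a correction by Barker, Duncan and Robertson \cite{BDR}, and for $F$ by Guba and Sapir \cite{GuSa}. Belk and Matucci gave a common solution for $F$, $T$ and $V$ using strand diagrams \cite{BM14}. They later proved that $\CL_F$ is quadratic, and that $\CL_T$ and $\CL_V$ are at least quadratic \cite{BM23}. To our knowledge, these were the best known estimates. The introduction of their article proposes the following.

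\begin{conj*}[Belk--Matucci \cite{BM23}]
The conjugator length function of Thompson group $T$ admits a quadratic upper bound.
\end{conj*}

For $V$, they note that their method cannot give an upper bound better than $(n\log n)^2$. We show that neither group admits any polynomial bound, and we compute both functions.

We write $f(n)\asymp\exp(n)$ if there are $b\ge a>1$ such that $a^n\le f(n)\le b^n$ for all large $n$. If $\rho\ne0$ has continued fraction $[0;a_1,\ldots,a_m]$ with $a_m\ge2$, we let $s(\rho)=a_1+\ldots+a_m$. We also set $s(0)=1$.

\begin{thm*}
There exists $C>0$ such that the following hold.
\begin{itemize}[leftmargin=7mm]
\item $\frac1C\,qn^2\le\CL_T^{p/q}(n)\le C\,qn^2$ for all $p/q$ and $n\ge Cs(p/q)$. \hfill{\normalfont(Theorem \ref{thm:T})}
\item $\CL_T(n)\asymp\exp(n)$. \hfill{\normalfont(Corollary \ref{cor:T})}
\item $\CL_V(n)\asymp\exp(n)$. \hfill{\normalfont(Theorem \ref{thm:V})}
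\item $\CL_{V,g}(n)\asymp\exp(n)$ if and only if $g$ has infinite order. \hfill{\normalfont(Theorem \ref{thm:V})}
\end{itemize}
\end{thm*}

Thus the conjectured bound holds for each rotation number separately, and the best constant is proportional to the denominator. The result for $V$ contrasts with the decision problem, for which a cubic time implementation is described in \cite{Nalecz}.

Our starting point is the work of Bishop, Bodart, Issini and Perego on period growth \cite{BBIP}, which is related to earlier work of Calegari \cite{Calegari}. They reduce the closed strand diagram of an element while recording how many iterations each edge stands for. The total label at most doubles at each reduction, and exponential labels do occur: $T$ contains elements of length $n$ whose order is finite and exponential in $n$. We turn both halves of this observation into statements about conjugators.

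$\triangleright$ The lower bounds use long orbits of cones. If we conjugate an element by the same perturbation in $L$ consecutive cones of an orbit, the element only changes at the two ends, but every conjugator has to pay for the $L$ copies (Lemma \ref{lem:tower}). To apply this for every rotation number, we extend the construction of \cite[Theorem 6.1]{BBIP} in Section \ref{sec:rot}, and show that the result is optimal.

\begin{customthm}{\ref{thm:rot}}
There exists $C>0$ such that, for every $\rho\ne0$, the shortest element of $T$ with rotation number $\rho$ has length between $\frac1Cs(\rho)$ and $Cs(\rho)$.
\end{customthm}

In particular, a condition of the form $n\ge Cs(p/q)$ is necessary above.

$\triangleright$ The upper bounds are prepared in Section \ref{sec:upper}. As in \cite{GuSa,BM23}, we first reduce both elements and then compare two cuts of the same reduced diagram. The cost of both steps is governed by the labels. These are at most exponential in general, and in $T$ we control them further using the order of the circle. We work with Higman's bases instead of pictures, and do not assume any solution of the Conjugacy Problem.

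\section{Generalities on conjugators}

\subsection{Background}

We refer to \cite{CFP} for an introduction to $F\le T\le V$. We fix finite symmetric generating sets $S_T\subset S_V$. The letter $C$ denotes a positive constant which may change from line to line and, unless stated otherwise, depends only on these sets. Maps are composed from right to left.

Let $\Cf=\{0,1\}^\N$ and $W=\{0,1\}^*$, with empty word $\varepsilon$. We identify each word $u\in W$ with the map $\xi\mapsto u\xi$ from $\Cf$ to itself.

\begin{defi}
A \emph{strand} is an injective map $e\colon\Cf\to\Cf$ such that the composition $eu$ is a word for all but finitely many $u\in W$. Its image is denoted by $[e]$. The strands $ew$ with $w\in W$ are the \emph{descendants} of $e$. The strands $e0,e1$ are its \emph{children}, and $e$ is a \emph{parent} of these.
\end{defi}

The group $V$ consists of the bijective strands, and acts on all strands by composition on the left. The sets $[u]$ with $u\in W$ are called \emph{cones}. Every non-empty clopen set is a finite disjoint union of cones, hence is the image of a strand. Two words with intersecting cones are prefix-comparable. It follows that two strands with intersecting images have a common descendant.

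For $g\in V$, we define
\[ B(g)=\{u\in W\mid gu\notin W\}\quad\text{and}\quad N(g)=\abs{B(g)}. \]
The set $B(g)$ is closed under prefixes: it is the set of carets of the domain tree in the reduced diagram of $g$. We have $N(g^{-1})=N(g)$ and $N(gh)\le N(g)+N(h)$, hence $N(g)\le C\norm g_V$. In the other direction, we use two known estimates.

\begin{thm}\label{thm:metric} Let $g\in V$.
\begin{enumerate}[leftmargin=8mm, label={\normalfont(\alph*)}]
\item If $g\in T$, then $\norm g_T\le CN(g)$. \hfill{\normalfont\cite[Theorem 5.1]{BCST}}
\item In general, $\norm g_V\le CN(g)\log(N(g)+1)$. \hfill{\normalfont\cite[Theorem 3.8]{Birget}}
\end{enumerate}
\end{thm}

Given $y\in V$ and a strand $e$, let $y@e\in V$ be equal to $eye^{-1}$ on $[e]$ and to the identity elsewhere. We have $g(y@e)g^{-1}=y@(ge)$. For fixed $e$, the map $y\mapsto y@e$ is an endomorphism of $V$, hence is Lipschitz. If $u$ is a word, then $N(y@u)\le\abs u+N(y)$, and $y@u\in F$ whenever $y\in F$.

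Finally, let $x_0\in F$ be given by $0\mapsto00$, $10\mapsto01$ and $11\mapsto1$. For $m\ge1$, we have $x_0^m0=0^{m+1}$ and $N(x_0^m)=m+1$.

\subsection{Towers}

All our lower bounds come from the following lemma. It requires no information on centralisers.

\begin{lemma}\label{lem:tower}
Let $g,y\in V$, let $e$ be a strand and let $L\ge1$. Suppose that the strands $e_i=g^ie$ with $0\le i<2L$ have pairwise disjoint images, and that at least half of $e_0,\ldots,e_{L-1}$ are words. Let $c=\prod_{i=0}^{L-1}y@e_i$ and $h=cgc^{-1}$.
\begin{enumerate}[leftmargin=8mm, label={\normalfont(\alph*)}]
\item We have $h=(y@e_0)\,(y^{-1}@e_L)\,g$.
\item If $k\in V$ satisfies $h=kgk^{-1}$, then $N(k)\ge\frac L4\bigl(N(y)-4N(g)\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The elements $y@e_i$ commute and $gcg^{-1}=\prod_{i=1}^Ly@e_i$, so the product $hg^{-1}=c\cdot gc^{-1}g^{-1}$ telescopes.

(b) In the product $h^Lg^{-L}=c\cdot g^Lc^{-1}g^{-L}$, the second factor is supported on $[e_L]\cup\ldots\cup[e_{2L-1}]$. Hence $h^Lg^{-L}$ agrees with $y@e_i$ on $[e_i]$ for each $i<L$. If $e_i$ is a word, this gives $e_iB(y)\subseteq B(h^Lg^{-L})$. These subsets are disjoint, therefore
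\[ \tfrac L2N(y)\le N(h^Lg^{-L})=N(kg^Lk^{-1}g^{-L})\le 2N(k)+2LN(g). \qedhere \]
\end{proof}

\section{Length estimates in Thompson group \texorpdfstring{$T$}{T}}\label{sec:rot}

The group $T$ acts on the circle $\bS=\R/\Z$, and binary expansion gives an equivariant map $\pi\colon\Cf\to\bS$. We use Poincar\'e's description of rational rotation numbers. If $\rot(g)=p/q$, then $g$ has periodic points, and every periodic orbit consists of $q$ points, which $g$ shifts by $p$ positions in the cyclic order.

\subsection{Short torsion elements}

The next construction is a variation on the recursion in \cite[Theorem 6.1]{BBIP}, arranged to follow the Euclidean algorithm.

\begin{prop}\label{prop:r}
For every $\rho=p/q$, there exists a tree of depth at most $s(\rho)$, with leaves $u_0<\ldots<u_{q-1}$, such that the element $r_\rho\in T$ defined by $r_\rho u_i=u_{i+p \bmod q}$ satisfies $N(r_\rho)\le7s(\rho)$.
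\end{prop}

\begin{proof}
For $\rho=0$, take $u_0=\varepsilon$. Assume now that $\rho\ne0$.

Given trees $\Ac,\Bc$ with $a$ and $b$ leaves, let $\Ac\wedge\Bc$ be the tree obtained by joining them under a new root. Let $r(\Ac,\Bc)\in T$ shift the leaves of $\Ac\wedge\Bc$ cyclically by $b$ positions. Let $\sigma\in V$ exchange $00$ and $1$ and fix $01$. We claim that
\[ x_0\cdot r(\Ac,\Bc\wedge\Ac)\cdot x_0^{-1}=\bigl(r(\Ac,\Bc)@0\bigr)\cdot\sigma. \]
Indeed, both sides permute the leaves of $(\Ac\wedge\Bc)\wedge\Ac$. Numbering these from $0$, both send the $i$-th leaf to the $(i+a+b)$-th if $i<a$, and to the $(i-a)$-th otherwise. Since $N(x_0)=N(\sigma)=2$, we get
\[ N\bigl(r(\Ac,\Bc\wedge\Ac)\bigr)\le N\bigl(r(\Ac,\Bc)\bigr)+7. \]
By left-right symmetry, the same bound holds for $r(\Bc\wedge\Ac,\Bc)$.

These two operations replace $(a,b)$ by $(a,a+b)$ and $(a+b,b)$ respectively, and increase the depth by one. The subtractive Euclidean algorithm shows that $(q-p,p)$ is reached from $(1,1)$ in $s(\rho)-2$ steps. The initial tree is a single caret, and the statement follows.
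\end{proof}

\begin{rem}\label{rem:fib}
If $\rho=\phi_j/\phi_{j+1}$ is a quotient of consecutive Fibonacci numbers, with $\phi_1=\phi_2=1$ and $j\ge2$, then $s(\rho)=j$. The element $r_\rho$ has length at most $Cj$, and its order $\phi_{j+1}$ is exponential in $j$, as in \cite{BBIP}.
\end{rem}

\subsection{A matching lower bound}

\begin{thm}\label{thm:rot}
If $g\in T$ has rotation number $\rho\ne0$, then $N(g)\ge\frac14s(\rho)$. Consequently, the shortest element of $T$ with rotation number $\rho$ has length between $\frac1Cs(\rho)$ and $Cs(\rho)$.
\end{thm}

\begin{proof}
Write $\rho=p/q=[0;a_1,\ldots,a_m]$ with $a_m\ge2$. We lift a periodic orbit to $\Cf$, using expansions which do not end in $1^\infty$. This gives points $\xi_0<\ldots<\xi_{q-1}$ with $g\xi_i=\xi_{i+p\bmod q}$.

The \emph{weight} of a word is the number of $\xi_i$ in its cone. A word is \emph{branching} if both its children have positive weight. There are $q-1$ branching words, namely the longest common prefixes of the pairs $\xi_i,\xi_{i+1}$. Distinct branching words of the same weight have disjoint cones.

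If $w\notin B(g)$ is branching, then $gw$ is branching and has the same weight. This partial injection has no cycle, since $g^jw=w$ forces $q\mid j$ and there are only $q-1$ branching words. The branching words therefore split into maximal chains $w,gw,g^2w,\ldots$, each ending in $B(g)$. Writing $\ell(w)$ for the number of words in the chain of $w$, we get
\[ N(g)\ge\sum_{w\text{ branching}}\frac1{\ell(w)}. \]

Let $p_j/q_j$ be the convergents of $\rho$, with $q_0=1$ and $q_m=q$, and let $\eta_j=\abs{q_jp-p_jq}$. Fix $0\le j<m$. Recall that $\eta_j\ge1$ and $q=q_{j+1}\eta_j+q_j\eta_{j+1}$.
\begin{itemize}[leftmargin=7mm]
\item If $w$ has weight greater than $\eta_j$, then $[w]$ contains two points $\xi_i,\xi_{i+\eta_j}$, and $g^{q_j}$ sends one to the other. Thus $[w]$ meets $g^{q_j}[w]$. Applying this to the first word of a chain, we see that chains of weight greater than $\eta_j$ have at most $q_j$ words.
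\item Cut the sequence $\xi_0,\ldots,\xi_{q-1}$ between $\xi_i$ and $\xi_{i+1}$ whenever the corresponding branching word has weight greater than $\eta_j$. Each resulting block has at most $\eta_j$ points. Indeed, if it is not a singleton, its longest common prefix is that of two of its consecutive points. The number of cuts is therefore at least $q/\eta_j-1\ge q_{j+1}-1$.
\end{itemize}
So at least $q_{j+1}-1$ branching words satisfy $\ell(w)\le q_j$. Ordering the branching words by increasing $\ell(w)$, we deduce that
\[ N(g)\ge\sum_{j=0}^{m-1}\theta_j,\qquad\text{where }\theta_j=\frac{q_{j+1}-q_j}{q_j}. \]
We have $\theta_j\ge a_{j+1}-1$, hence $N(g)\ge s(\rho)-m$. Moreover, $(1+\theta_j)(1+\theta_{j+1})=q_{j+2}/q_j\ge2$ gives $\theta_j+\theta_{j+1}\ge2\sqrt2-2>\frac23$. Together with $\theta_{m-1}\ge1$, this gives $N(g)\ge\frac m3$. We conclude that $s(\rho)\le4N(g)$.

The second statement follows from Proposition \ref{prop:r} and Theorem \ref{thm:metric}(a).
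\end{proof}

\section{Constructing short conjugators}\label{sec:upper}

In this section, $G$ is either $T$ or $V$.

\subsection{Bases}

Following \cite{Higman}, a \emph{basis} is a finite set $X$ of strands whose images partition $\Cf$. We denote by $D(X)$ the set of descendants of elements of $X$. Each of them is uniquely of the form $ew$ with $e\in X$ and $w\in W$. In particular, an element of $D(X)\setminus X$ has exactly one parent in $D(X)$, while an element of $X$ is not a proper descendant of any element of $D(X)$.

The trivial basis $X_0=\{\varepsilon\}$ satisfies $D(X_0)=W$, and every $D(X)$ has finite symmetric difference with $W$. Therefore
\[ d(X,Y)=\abs{D(X)\mathbin\triangle D(Y)} \]
defines a $V$-invariant metric on bases (compare with the cube complexes of \cite{Farley}). For $k\in V$, we have $d(X_0,kX_0)=2N(k)$.

\emph{Expanding} a strand of a basis means replacing it by its two children. If $D(X)\subseteq D(Y)$, then $X$ is obtained from $Y$ by expansions, and $d(X,Y)=\abs X-\abs Y$.

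Every bijection between two bases is induced by an element of $V$. A \emph{$V$-basis} is any basis, and a \emph{$T$-basis} is a basis contained in $TW=\{ku\mid k\in T,\ u\in W\}$. The strands of a $T$-basis parametrise arcs of the circle, so they are cyclically ordered. A bijection between $T$-bases preserving the cyclic order is induced by an element of $T$.

\subsection{Reduced bases}

We fix $g\in G$. All orbits are orbits under $\langle g\rangle$. A strand is \emph{periodic} if its orbit is finite, in which case so are its descendants.

\begin{defi}
A non-periodic strand $e$ is \emph{forward stable} if $g^ie\in W$ for all large $i$, and \emph{backward stable} if $g^{-i}e\in W$ for all large $i$. It is
\begin{itemize}[leftmargin=7mm]
\item a \emph{merge} if it is forward stable but not backward stable,
\item a \emph{split} if it is backward stable but not forward stable,
\item \emph{bistable} if it is stable in both directions.
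\end{itemize}
A \emph{vertex} is the orbit of a merge or of a split.
\end{defi}

These notions do not change if $W$ is replaced by any $D(X)$. Replacing $g$ by $g^{-1}$ exchanges merges and splits. The orbit of a merge meets $B(g^{-1})$ and the orbit of a split meets $B(g)$, so there are at most $2N(g)$ vertices. The terminology is borrowed from the reduced closed strand diagrams of \cite{BM14}.

\begin{lemma}\label{lem:stable}
Let $e,e'$ be two strands which are stable in the same direction.
\begin{enumerate}[leftmargin=8mm, label={\normalfont(\alph*)}]
\item If $e$ and $e'$ have a common child, then $e=e'$.
\item All descendants of $e$ are stable in that direction.
\end{enumerate}
\end{lemma}

\begin{proof}
A suitable power of $g$ turns both $e$ and $e'$ into words, for which (a) is clear. For (b), we only need to check that a child $ea$ is not periodic. If $g^m(ea)=ea$, then $g^me=e$ by (a), hence $m=0$.
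\end{proof}

\begin{defi}
A basis $X$ is \emph{reduced} (for $g$) if the intersection of $D(X)$ with each orbit is empty, or the whole orbit, or a half-line $\{g^ie\mid i\ge0\}$ or $\{g^ie\mid i\le0\}$ in an infinite orbit.
\end{defi}

If $X$ is reduced, then the non-periodic strands in $D(X)$ are exactly the bistable strands, together with one half-line in each vertex $O$. We denote the endpoint of this half-line by $a_X(O)$. By Lemma \ref{lem:stable}(b), the parent in $D(X)$ of a merge is a merge, and similarly for splits.

A \emph{segment} of $g$ is a sequence of words $u,gu,\ldots,g^{\ell-1}u$ with $u\in B(g^{-1})$ and $g^{\ell-1}u\in B(g)$. The terms of a segment are distinct. Distinct segments are disjoint, so there are at most $N(g)$ of them. Let $K(g)$ be their union, and let $\kappa(g)=\abs{K(g)}$. A word lies outside $K(g)$ if and only if its whole forward orbit or its whole backward orbit consists of words. In particular, $K(g)$ is closed under prefixes.

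The lengths of segments play the role of the labels of \cite{BBIP}. The next lemma is the doubling argument of \cite[Proposition 5.4]{BBIP} in our language.

\begin{lemma}\label{lem:doubling}
We have $\kappa(g)\le2^{N(g)}-1$.
\end{lemma}

\begin{proof}
List the segments $S_1,S_2,\ldots$ by increasing cardinality, breaking ties by increasing length of the shortest word. Suppose that $ua\in S_i$ for a letter $a$. Then $u$ lies in a segment $S_j$, and $S_ja\subseteq S_i$. Either $\abs{S_j}<\abs{S_i}$ or $S_ja=S_i$, and $j<i$ in both cases.

It follows that $K_i=S_1\cup\ldots\cup S_i$ is closed under prefixes, and that $S_{i+1}$ consists of leaves of the tree with set of carets $K_i$. This tree has $\abs{K_i}+1$ leaves, hence $\abs{K_{i+1}}+1\le2(\abs{K_i}+1)$.
\end{proof}

\begin{prop}\label{prop:reduce}
There exists a reduced $G$-basis $X$ with $\abs X\le\kappa(g)+1$ and $d(X_0,X)\le2\kappa(g)$, such that $a_X(O)\in B(g)\cup B(g^{-1})$ for every vertex $O$.
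\end{prop}

The proof first passes to Higman's semi-normal form, and then fills in the ``ponds'' discovered in \cite{BDR}.

\begin{proof}
Let $X_1$ be the set of leaves of the tree with set of carets $K(g)$. Then $D(X_1)=W\setminus K(g)$, $\abs{X_1}=\kappa(g)+1$ and $d(X_0,X_1)=\kappa(g)$. The set $D(X_1)$ consists of
\begin{itemize}[leftmargin=7mm]
\item the finite orbits contained in $W$,
\item for each vertex, its largest half-line contained in $W$, whose endpoint lies in $B(g)\cup B(g^{-1})$,
\item some bistable strands.
\end{itemize}
Only finitely many bistable strands are missing from $D(X_1)$. Indeed, each bistable orbit misses finitely many, and it misses none unless it meets $B(g)$.

Let $\Lambda$ be this finite set of missing strands and let $D=D(X_1)\cup\Lambda$. The set $D$ is closed under descendants by Lemma \ref{lem:stable}(b). Given two elements of $D$, some power of $g$ turns both into words, since either they are both words or one of them is bistable. So if their images intersect, one is a descendant of the other.

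Let $X$ consist of the elements of $X_1\cup\Lambda$ which are not proper descendants of another one. By the previous paragraph, $X$ is a basis and $D(X)=D$. Hence $X$ is reduced, with the required endpoints. Its elements are translates of words by powers of $g$, so it is a $G$-basis. Finally, $D(X_1)\subseteq D(X)$ gives $0\le d(X_1,X)=\abs{X_1}-\abs X\le\kappa(g)$.
\end{proof}

\subsection{Comparing two reduced bases}

Two distinct strands $e,e'$, each of which is a merge or a split, are \emph{linked} if one is a child of the other, or if they have a common child. By Lemma \ref{lem:stable}, they have the same type in the first case. In the second case they have opposite types, and the common child is bistable. Let $\Gamma(g)$ be the finite graph in which two vertices are adjacent if they contain linked strands.

For a reduced basis $X$ and a strand $e=g^ia_X(O)$, we put $t_X(e)=i$. A merge $e$ lies in $D(X)$ if and only if $t_X(e)\ge0$, and a split $e$ if and only if $t_X(e)\le0$. Given a second reduced basis $Y$, we define integers $\delta(O)$ by
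\[ a_Y(O)=g^{\delta(O)}a_X(O),\qquad\text{so that}\quad\delta(O)=t_X(e)-t_Y(e)\ \text{ for all }e\in O. \]
Let $\Delta(X,Y)$ be the maximum of $\abs{\delta(O)-\delta(O')}$ over pairs of vertices in the same connected component of $\Gamma(g)$, or $0$ if there is no vertex.

\begin{lemma}\label{lem:edge}
If $X,Y$ are reduced, then $\Delta(X,Y)\le2N(g)\,(\abs X+\abs Y+2)$.
\end{lemma}

\begin{proof}
As there are at most $2N(g)$ vertices, it suffices to prove that $\abs{t_X(e')-t_X(e)}\le\abs X+1$ for all linked strands $e,e'$ and every reduced basis $X$.

Suppose that $e'$ is a child of $e$. By symmetry, we may assume that both are merges. Since $D(X)$ is closed under descendants, we have $t_X(e')\ge t_X(e)$. There are $t_X(e')-t_X(e)$ integers $j$ such that $g^je'\in D(X)$ and $g^je\notin D(X)$. For each of them $g^je'\in X$, because a parent in $D(X)$ would be a merge, hence equal to $g^je$ by Lemma \ref{lem:stable}(a). So $t_X(e')-t_X(e)\le\abs X$.

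Suppose now that a merge $e$ and a split $e'$ have a common child $f$. Every $g^jf$ lies in $D(X)$ and has at most one parent there. Hence $g^je$ and $g^je'$ never both lie in $D(X)$. This means that $t_X(e')>t_X(e)$, and there are $t_X(e')-t_X(e)-1$ integers $j$ for which neither lies in $D(X)$. For each of them $g^jf\in X$, because a parent in $D(X)$ would be stable in some direction, hence equal to $g^je$ or $g^je'$. So $t_X(e')-t_X(e)-1\le\abs X$.
\end{proof}

Only the variations of $\delta$ matter, because constants can be absorbed by the centraliser. Decompositions like the one in the next proof are standard in the study of conjugacy and centralisers in $V$, see \cite{Higman,BDR,Bleak}. For the rest of this section, $q$ is the denominator of $\rot(g)$ if $G=T$, and $q=1$ if $G=V$.

\begin{prop}\label{prop:compare}
Let $X,Y$ be reduced $G$-bases. There exists $z\in G$ commuting with $g$ such that
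\[ d(zX,Y)\le\abs X+\abs Y+2N(g)\bigl(\Delta(X,Y)+q\bigr). \]
\end{prop}

\begin{proof}
\textbf{The periodic part.} Let $X_{\mathrm{per}}$ be the set of periodic strands in $X$. The other strands of $X$ are stable, so they have no periodic descendant. Hence $D(X_{\mathrm{per}})$ is the set of periodic strands in $D(X)$. This set is $g$-invariant, so $g$ permutes $X_{\mathrm{per}}$.

Let $P$ be the union of the images of the strands in $X_{\mathrm{per}}$. All sufficiently deep descendants of a periodic strand lie in $D(X_{\mathrm{per}})$, so $P$ is the union of the images of all periodic strands. In particular, $Y_{\mathrm{per}}$ defines the same clopen set $P$.

Expanding all strands in an orbit of $X_{\mathrm{per}}$ or $Y_{\mathrm{per}}$ replaces it by two orbits of the same size. We use this to obtain expansions $X',Y'$ of $X_{\mathrm{per}},Y_{\mathrm{per}}$ and a $g$-equivariant bijection $X'\to Y'$. In each case, we only expand on the side which has fewer strands of the relevant kind.
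\begin{itemize}[leftmargin=7mm]
\item Let $G=V$. Orbits of size $m$ occur in $X_{\mathrm{per}}$ if and only if $P$ has points of exact period $m$, and likewise for $Y_{\mathrm{per}}$. For each $m$, we expand until the numbers of orbits of size $m$ agree, and we match these orbits.
\item Let $G=T$ and $P=\Cf$. All orbits in $X_{\mathrm{per}}$ and $Y_{\mathrm{per}}$ have size $q$, and we expand until $\abs{X'}=\abs{Y'}$. Then $g$ shifts both bases by $\abs{X'}\rot(g)$ positions, so any bijection preserving the cyclic order is equivariant.
\item Let $G=T$ and $P\ne\Cf$. The components of $\pi(P)$ are arcs, permuted by $g$ in orbits of size $q$. Each orbit in $X_{\mathrm{per}}$ or $Y_{\mathrm{per}}$ has one strand in each arc of one such orbit. We expand until $X'$ and $Y'$ have equally many strands in each arc, and we match these in order.
\end{itemize}
At most $\abs X+\abs Y$ strands are expanded in total. The bijection defines $z_0\in G$, supported on $P$ and commuting with $g$, such that
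\[ \abs{z_0D(X_{\mathrm{per}})\mathbin\triangle D(Y_{\mathrm{per}})}\le\abs X+\abs Y. \]

\textbf{The non-periodic part.} For each component $\Sigma$ of $\Gamma(g)$, let $U_\Sigma$ be the union of the images of all strands in the vertices of $\Sigma$. This set is open and $g$-invariant. It is disjoint from $P$, since stable strands have no periodic descendant.

\textbf{Claim.} The sets $U_\Sigma$ partition $\Cf\setminus P$.

$\triangleright$ Let $e\in X$ be non-periodic, and let $j$ be maximal with $g^je\in X$. If $g^{j+1}e\notin D(X)$, then $e$ is a split. Otherwise $g^{j+1}e$ is a proper descendant of some non-periodic $e'\in X$. Then $g^je\in X$ is a proper descendant of $g^{-1}e'$, so $g^{-1}e'\notin D(X)$ and $e'$ is a merge. In both cases, $[e]$ is contained in some $U_\Sigma$.

For disjointness, observe that if both $e$ and a descendant $ev$ belong to vertices, then so do all strands between them, by Lemma \ref{lem:stable}(b). Their orbits therefore lie in the same component. Now let $e,e'$ belong to vertices and have intersecting images. Choose words with $ew=e'w'$ and $\abs w+\abs{w'}$ minimal. If $w$ or $w'$ is empty, the observation applies. Otherwise, let $v,v'$ be obtained from $w,w'$ by deleting the last letter. The strands $ev$ and $e'v'$ are stable, distinct, and have a common child. By Lemma \ref{lem:stable}(a), one is a merge and the other is a split, so they are linked. Hence the orbits of $e,ev,e'v',e'$ lie in the same component. \hfill$\triangleleft$

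In particular, each $U_\Sigma$ is clopen. Choose a multiple $m_\Sigma$ of $q$ such that $\abs{\delta(O)-m_\Sigma}\le\Delta(X,Y)+q$ for all $O\in\Sigma$. Let $z_\Sigma\in V$ be equal to $g^{m_\Sigma}$ on $U_\Sigma$ and to the identity elsewhere. It commutes with $g$. If $G=T$, then the finitely many boundary points of $\pi(U_\Sigma)$ are periodic, hence fixed by $g^q$, and therefore $z_\Sigma\in T$.

Let $z=z_0\prod_\Sigma z_\Sigma$. The basis $zX$ is reduced, and $a_{zX}(O)=g^{m_\Sigma}a_X(O)$ for $O\in\Sigma$. So $D(zX)\mathbin\triangle D(Y)$ consists of at most $\abs X+\abs Y$ periodic strands, together with $\abs{\delta(O)-m_\Sigma}$ strands in each vertex $O\in\Sigma$. There are at most $2N(g)$ vertices.
\end{proof}

\subsection{Bounds on conjugators}

Let $h=kgk^{-1}$ with $g,k\in G$. Let $X_g$ and $X_h$ be the bases given by Proposition \ref{prop:reduce} for $g$ and $h$. Then $Y=k^{-1}X_h$ is a reduced $G$-basis for $g$. Applying Proposition \ref{prop:compare} to $X_g$ and $Y$ gives an element $z$, and $kz$ still conjugates $g$ to $h$. Moreover,
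\begin{align}
2N(kz)=d(kzX_0,X_0)
&\le d(X_0,X_g)+d(zX_g,Y)+d(X_h,X_0)\notag\\
&\le 3\kappa(g)+3\kappa(h)+2+2N(g)\bigl(\Delta(X_g,Y)+q\bigr).\label{eq:main}
\end{align}
All our upper bounds follow from this inequality.

\section{Thompson groups}

\subsection{Thompson group \texorpdfstring{$T$}{T}}

\begin{thm}\label{thm:T}
There exists $C>0$ such that, for every $\rho=p/q$,
\begin{enumerate}[leftmargin=8mm, label={\normalfont(\alph*)}]
\item $\CL_T^\rho(n)\le C\,qn^2$ for all $n$, and
\item $\CL_T^\rho(n)\ge\frac1C\,qn^2$ for all $n\ge Cs(\rho)$. This lower bound remains valid if conjugators are taken in $V$ and measured by $\norm{\,\cdot\,}_V$.
\end{enumerate}
\end{thm}

For the upper bound, we need to improve Lemmas \ref{lem:doubling} and \ref{lem:edge}. Fix $g\in T$ with rotation number $p/q$.

A strand $e\in TW$ defines a closed arc $\pi([e])$, with \emph{midpoint} $\mu(e)=\pi(e(10^\infty))$. The map $\mu$ is $T$-equivariant, and is injective on words. For a word $u$, let $I(u)\subseteq(0,1)$ be the corresponding open dyadic interval. For words $u,v$, we have $\mu(v)\in I(u)$ if and only if $u$ is a prefix of $v$. We define
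\[ M(g)=\{0\}\cup\mu\bigl(B(g)\cup B(g^{-1})\bigr)\subset\bS,\qquad\text{so that }\abs{M(g)}\le2N(g)+1. \]

The periodic points of $g$ in $\bS$ are the fixed points of $g^q$. A \emph{bump} is a component of the complement of this closed set. Each bump has an orbit of size $q$, and we call the union of such an orbit a \emph{zone}. On each bump, $g^q$ is topologically conjugate to a translation of $\R$. Hence there exists a \emph{time function}, by which we mean a function $\tau$ on the non-periodic points which maps each bump homeomorphically onto $\R$ and satisfies $\tau\circ g=\tau+1$.

\begin{lemma}\label{lem:time}
For every time function $\tau$ and every zone $Z$, the set $\tau(M(g)\cap Z)$ has diameter at most $2q\abs{M(g)\cap Z}$.
\end{lemma}

\begin{proof}
Otherwise, this set has two consecutive elements $\alpha<\beta$ with $\beta-\alpha>2q$. Pick $\xi\in Z$ with $\alpha<\tau(\xi)<\beta-2q$. Let $J$ be the compact arc joining $\xi$ to $g^q\xi$ inside their bump, and let $J_i=g^iJ$. For $0\le i\le q$, we have $\tau(J_i)\subset(\alpha,\beta)$, so $J_i$ avoids $M(g)$.

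For these $i$, let $w_i$ be the longest word with $J_i\subset I(w_i)$. It exists since $0\notin J_i$, and it is the only word satisfying $\mu(w_i)\in J_i\subset I(w_i)$. In particular $w_i\notin B(g)\cup B(g^{-1})$, which has two consequences. First, $I(w_i)$ is disjoint from $M(g)$. Second, $gw_i$ is a word, so $gw_i=w_{i+1}$ for $i<q$ by uniqueness. Thus $I(w_i)=g^iI(w_0)$ for $0\le i\le q$.

The dyadic intervals $I(w_0)$ and $I(w_q)$ both contain $g^q\xi$, so they are nested. Let $\Omega=I(w_0)\cup\ldots\cup I(w_{q-1})$.
\begin{itemize}[leftmargin=7mm]
\item If $I(w_q)\subseteq I(w_0)$, then $g^q\Omega\subseteq\Omega$. So $\Omega$ contains $J_i$ for all $i\ge0$, hence all points of $Z$ with $\tau\ge\tau(\xi)+q$.
\item If $I(w_0)\subseteq I(w_q)$, then $g^{-q}\Omega\subseteq\Omega$. So $\Omega$ contains $J_i$ for all $i<q$, hence all points of $Z$ with $\tau\le\tau(\xi)$.
\end{itemize}
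As $\Omega$ avoids $M(g)$, this contradicts the existence of $\beta$ or of $\alpha$.
\end{proof}

\begin{lemma}\label{lem:cross}
Let $X,Y$ be reduced bases, and let $e\in O$ and $e'\in O'$ be linked strands whose midpoints lie in different zones. Then $\abs{\delta(O)-\delta(O')}\le q$.
\end{lemma}

\begin{proof}
Consider a forward stable strand $f$ whose arc contains a periodic point. The preimages of this point in $\Cf$ are fixed by $g^q$, so $[f]$ meets $[g^qf]$. A large power of $g$ turns $f$ and $g^qf$ into distinct words, hence one is a proper descendant of the other. The lengths of the words $g^{jq}f$, for $j$ large, cannot decrease forever. Therefore $g^qf$ is a proper descendant of $f$. For a backward stable strand, we get the opposite conclusion. In particular, the arc of a bistable strand contains no periodic point.

If $e$ and $e'$ had a common child, its arc would contain both $\mu(e)$ and $\mu(e')$, hence a periodic point. This is impossible, as the child is bistable. So we may assume that $e'$ is a child of $e$ and, by symmetry, that both are merges.

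The arc of $e'$ contains $\mu(e)$ and $\mu(e')$, hence a periodic point. Therefore $g^qe'=e'vb$ for some word $v$ and letter $b$. This strand is a common child of $g^qe$ and $e'v$, so $g^qe=e'v$ by Lemma \ref{lem:stable}. Since $D(X)$ is closed under descendants, we deduce that
\[ t_X(e)\le t_X(e')\le t_X(g^qe)=t_X(e)+q. \]
The same holds for $Y$, and the statement follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:T}]
(a) Let $g$ and $h=kgk^{-1}$ be conjugate in $T$, with rotation number $p/q$ and $N(g),N(h)\le n$, where $n\ge1$. By Theorem \ref{thm:metric}(a), it suffices to bound the right-hand side of \eqref{eq:main} by $Cqn^2$.

Consider a segment of $g$ with $\ell$ terms. Their midpoints are $\ell$ distinct consecutive points of an orbit in $\bS$, the first and last of which lie in $M(g)$. If this orbit is periodic, then $\ell\le q$. Otherwise $\ell-1\le2q(2n+1)$ by Lemma \ref{lem:time}. There are at most $n$ segments, so $\kappa(g)\le7qn^2$. Likewise $\kappa(h)\le7qn^2$.

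It remains to bound $\Delta(X_g,Y)$, where $Y=k^{-1}X_h$. The midpoint of a merge or split $e$ is not periodic, as otherwise infinitely many distinct words $g^{jq}e$ would have the same midpoint. So the midpoints of the strands in a vertex lie in a single zone, which we call the zone of this vertex. For each zone $Z$, let
\[ n_Z=\abs{M(g)\cap Z}+\abs{M(h)\cap kZ},\qquad\text{so that }\sum_Zn_Z\le4n+2. \]
Fix a time function $\tau$ for $g$. Then $\tau\circ k^{-1}$ is a time function for $h$, and
\[ \delta(O)=\tau\bigl(\mu(a_Y(O))\bigr)-\tau\bigl(\mu(a_{X_g}(O))\bigr). \]
By Proposition \ref{prop:reduce}, we have $\mu(a_{X_g}(O))\in M(g)$ and $k\mu(a_Y(O))\in M(h)$. Hence $n_Z\ge1$ if $Z$ is the zone of a vertex. Applying Lemma \ref{lem:time} to $g$ and $h$, we also get
\[ \abs{\delta(O)-\delta(O')}\le2q\,n_Z\qquad\text{if $O$ and $O'$ both have zone $Z$.} \]
Consider the quotient of $\Gamma(g)$ obtained by identifying vertices with the same zone. If two vertices lie in the same component of $\Gamma(g)$, their zones are joined by a simple path in the quotient. Along this path, $\delta$ varies by at most $2qn_Z$ inside each zone $Z$, and by at most $q$ on each edge by Lemma \ref{lem:cross}. Therefore $\Delta(X_g,Y)\le3q(4n+2)$, which completes the proof of (a).
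\medskip

(b) Let $s=s(\rho)$, and let $r=r_\rho$ and $u=u_0$ be given by Proposition \ref{prop:r}. We consider
\[ g=r\cdot(x_0@u)\in T\quad\text{and}\quad e=u01. \]
The element $g$ permutes the arcs of $u_0,\ldots,u_{q-1}$ in the same way as $r$, so $\rot(g)=\rho$. Moreover $N(g)\le7s+s+2\le10s$. For $i\ge0$, we have
\[ e_i=g^ie=(r^iu)\,0^{\lceil i/q\rceil+1}1. \]
These are words with pairwise disjoint cones.

Given $m\ge s$, we apply Lemma \ref{lem:tower} with $L=qm$ and $y=x_0^{44m}$. As $c\in F$, the resulting element $h$ is conjugate to $g$ in $T$. The words $e_0$ and $e_L$ have length at most $2m+2$, so part (a) of the lemma gives $N(h)\le Cm$. Hence $\norm g_T+\norm h_T\le C_1m$ for some constant $C_1$. By part (b) of the lemma, every conjugator $k\in V$ satisfies
\[ N(k)\ge\frac{qm}4\,(44m-40s)\ge qm^2. \]
For $n\ge C_1s$, we take $m=\lfloor n/C_1\rfloor$ and use $N(k)\le C\norm k_V$.
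\end{proof}

\subsection{A conjecture of Belk and Matucci}

\begin{cor}\label{cor:T}
We have $\CL_T(n)\asymp\exp(n)$. In particular, $\CL_T$ admits no quadratic upper bound.
\end{cor}

\begin{proof}
Applying Theorem \ref{thm:T}(b) to the Fibonacci quotients of Remark \ref{rem:fib}, we get $\CL_T(n)\ge\frac1C\phi_{j+1}$ whenever $n\ge Cj$. This is the lower bound.

Conversely, we always have $q\le2^{s(p/q)}$, since each step in the proof of Proposition \ref{prop:r} at most doubles $a+b$. By Theorem \ref{thm:rot}, the rotation number of an element of length at most $n$ has denominator at most $2^{Cn}$. The upper bound now follows from Theorem \ref{thm:T}(a).
\end{proof}

\begin{rem}
The same holds for the torsion-free group $\overline T$ of all lifts of elements of $T$ to $\R$, generated by lifts of $S_T$ and the unit translation. Indeed, two conjugate elements of length at most $n$ in $T$ have lifts of length at most $Cn$ with equal translation numbers. When two lifts have equal translation numbers, their conjugators are exactly the lifts of the conjugators in $T$.
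\end{rem}

\subsection{Thompson group \texorpdfstring{$V$}{V}}

By Theorem \ref{thm:T}, the function $\CL_{T,g}$ is at most quadratic for each fixed $g\in T$. The situation in $V$ is different, because a long cycle can be cut open and inserted into a wandering orbit without changing the conjugacy class.

\begin{thm}\label{thm:V}$\,$
\begin{enumerate}[leftmargin=8mm, label={\normalfont(\alph*)}]
\item $\CL_V(n)\asymp\exp(n)$.
\item If $g\in V$ has finite order, then $\CL_{V,g}(n)=O(n\log n)$.
\item If $g\in V$ has infinite order, then $\CL_{V,g}(n)\asymp\exp(n)$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Let $g\sim h$ with $N(g),N(h)\le n$. By Lemma \ref{lem:doubling} and Proposition \ref{prop:reduce}, the numbers $\kappa(g)$, $\kappa(h)$, $\abs{X_g}$ and $\abs{X_h}$ are at most $2^n$. Lemma \ref{lem:edge} and \eqref{eq:main} give a conjugator with at most $Cn^22^n$ carets, and the upper bound follows from Theorem \ref{thm:metric}(b). The lower bound follows from Theorem \ref{thm:T}(b), as in Corollary \ref{cor:T}.

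In the rest of the proof, constants may depend on $g$.
\medskip

(b) If $g$ has order $m$, then every strand is periodic and there is no vertex. Each segment of a conjugate $h$ has at most $m$ terms, so $\kappa(h)\le mN(h)$. By \eqref{eq:main}, some conjugator has at most $C(N(h)+1)$ carets, and we apply Theorem \ref{thm:metric}(b).
\medskip

(c) Only the lower bound remains. We first find a clopen set which is mapped strictly inside itself.

As $g$ has infinite order, it does not permute a basis. So $P\ne\Cf$ in the proof of Proposition \ref{prop:compare}, and the claim in that proof provides a vertex. Say that it consists of merges, the other case being symmetric. If $X$ is reduced, every merge has a translate in $D(X)\setminus X$, so every merge has a parent which is a merge. Taking parents repeatedly, we meet some vertex twice. This gives a strand $f$, an integer $m\ne0$ and a word $w\ne\varepsilon$ with $g^mf=fw$. Since $\CL_{V,g}=\CL_{V,g^{-1}}$, we may assume that $m>0$.

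The clopen set $A=\bigcup_{i=0}^{m-1}[g^if]$ satisfies $gA\subseteq A$. The inclusion is strict, since the sets $g^{jm}A=\bigcup_i[g^ifw^j]$ have finite intersection. Let $U=A\setminus gA$, and fix a strand $e$ with $[e]=U$. The sets $g^iU$ with $i\in\Z$ are pairwise disjoint.

\textbf{Inserting a delay.} Let $r=r_\rho$ with $\rho=\phi_j/\phi_{j+1}$, and let $L=\phi_{j+1}$ be its order. List the leaves of its invariant tree as $v_0,\ldots,v_{L-1}$, so that $rv_i=v_{i+1\bmod L}$ and $v_{L-1}=0^d$ is the leftmost leaf. All these words have length between $1$ and $j$. Define $g_j\in V$ to be equal to $g$ outside $g^{-1}U\cup U$, and by
\[ g_j\colon\quad g^{-1}e\mapsto ev_0\mapsto ev_1\mapsto\ldots\mapsto ev_{L-1}\mapsto ge. \]
Let $k\in V$ be the identity outside $A$, send $ev_i$ to $g^ie$ for $0\le i<L$, and be equal to $g^{L-1}$ on $gA$. This is a bijection, because
\[ A=U\sqcup gA=U\sqcup gU\sqcup\ldots\sqcup g^{L-1}U\sqcup g^LA. \]
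The identity $kg_j=gk$ holds on each of $\Cf\setminus g^{-1}A$, $g^{-1}U$, $U$ and $gA$, directly from the definitions. Hence $g_j\sim g$.

\textbf{The length of $g_j$.} Let $E$ be the strand with $E0=g^{-1}e$ and $E1=e$. It does not depend on $j$. We have $g_j=g\cdot(b@E)$, where $b\in V$ is given by
\[ 0\mapsto0v_0,\qquad 1v_i\mapsto0v_{i+1}\quad(0\le i<L-1),\qquad 1v_{L-1}\mapsto1. \]
Let $b_0\in V$ be given by $0\mapsto00$, $10\mapsto1$ and $11\mapsto01$. The element $x_0^{1-d}$ sends $v_{L-1}$ to $0$, and sends the cones of all other $v_i$ into $[1]$. Evaluating on $0$ and on each $1v_i$, we get
\[ b=\bigl((rx_0^{d-1})@0\bigr)\cdot b_0\cdot\bigl(x_0^{1-d}@1\bigr). \]
Since $\norm r_V\le\norm r_T\le Cj$ and $d\le j$, we conclude that $\norm{g_j}_V\le Cj$.

\textbf{Conclusion.} The successive images of $ev_0$ under $g_j$ are
\[ ev_0,\ ev_1,\ \ldots,\ ev_{L-1},\ ge,\ g^2e,\ \ldots, \]
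and these strands have pairwise disjoint images. As $e$ is fixed, all but a bounded number of the $ev_i$ are words. For large $j$, we can therefore apply Lemma \ref{lem:tower} to $g_j$ and $ev_0$, with $y=x_0^{4N(g_j)+3}$. We get a conjugate
\[ h_j=\bigl((y@v_0)@e\bigr)\cdot\bigl(y^{-1}@(ge)\bigr)\cdot g_j, \]
such that every conjugator from $g_j$ to $h_j$ has at least $L$ carets. The elements $y$ and $y@v_0$ belong to $F$ and have at most $Cj$ carets, hence $\norm{h_j}_V\le Cj$. Finally,
\[ \cd_V(g,g_j)+\cd_V(g,h_j)\ge\cd_V(g_j,h_j)\ge\tfrac1C\,\phi_{j+1}, \]
so $\CL_{V,g}$ grows at least exponentially.
\end{proof}

\section{Further questions}

The conjugators constructed in our lower bounds are long but very repetitive. It may be that a compressed description is always available.

\textbf{Question.} Given two conjugate elements of $T$ or $V$, can one compute in polynomial time a straight-line program over the generators which represents a conjugator?
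\[ *** \]
In Theorem \ref{thm:V}(b), the conjugator has a linear number of carets, and the logarithm only comes from the word metric.

\textbf{Question.} Is $\CL_{V,g}(n)$ linear when $g\in V$ is an involution?
\[ *** \]
Tarocchi has extended both the strand diagram solution of the Conjugacy Problem and the algorithm of \cite{BBIP} to symmetric diagram groups \cite{Tarocchi}. Lemma \ref{lem:tower} uses little beyond a subadditive count of carets, so it should have analogues in this setting.

\textbf{Open problem.} Determine which finitely generated symmetric diagram groups have polynomially bounded conjugator length.

\begin{thebibliography}{99}
\small

\bibitem{BDR} N.~Barker, A.~J.~Duncan and D.~M.~Robertson. \emph{The power conjugacy problem in Higman--Thompson groups}. Internat. J. Algebra Comput. 26 (2016). arXiv:1503.01032.

\bibitem{BM14} J.~Belk and F.~Matucci. \emph{Conjugacy and dynamics in Thompson's groups}. Geom. Dedicata 169 (2014).

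\bibitem{BM23} J.~Belk and F.~Matucci. \emph{Conjugator length in Thompson's groups}. Bull. Lond. Math. Soc. 55 (2023). arXiv:2101.10316.

\bibitem{Birget} J.-C.~Birget. \emph{The groups of Richard Thompson and complexity}. Internat. J. Algebra Comput. 14 (2004). arXiv:math/0204292.

\bibitem{BBIP} A.~Bishop, C.~Bodart, L.~Issini and D.~Perego. \emph{Period growth and co-context-free groups}. arXiv:2601.13058 (2026).

\bibitem{Bleak} C.~Bleak, H.~Bowman, A.~Gordon Lynch, G.~Graham, J.~Hughes, F.~Matucci and E.~Sapir. \emph{Centralizers in the R.~Thompson group $V_n$}. Groups Geom. Dyn. 7 (2013).

\bibitem{BRS} M.~R.~Bridson, T.~R.~Riley and A.~W.~Sale. \emph{Conjugator length in finitely presented groups}. arXiv:2607.20401 (2026).

\bibitem{BCST} J.~Burillo, S.~Cleary, M.~Stein and J.~Taback. \emph{Combinatorial and metric properties of Thompson's group $T$}. Trans. Amer. Math. Soc. 361 (2009). arXiv:math/0503670.

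\bibitem{Calegari} D.~Calegari. \emph{Denominator bounds in Thompson-like groups and flows}. Groups Geom. Dyn. 1 (2007). arXiv:math/0609573.

\bibitem{CFP} J.~W.~Cannon, W.~J.~Floyd and W.~R.~Parry. \emph{Introductory notes on Richard Thompson's groups}. Enseign. Math. 42 (1996).

\bibitem{Farley} D.~S.~Farley. \emph{Actions of picture groups on CAT(0) cubical complexes}. Geom. Dedicata 110 (2005).

\bibitem{GS} \'E.~Ghys and V.~Sergiescu. \emph{Sur un groupe remarquable de diff\'eomorphismes du cercle}. Comment. Math. Helv. 62 (1987).

\bibitem{GuSa} V.~Guba and M.~Sapir. \emph{Diagram groups}. Mem. Amer. Math. Soc. 130 (1997).

\bibitem{Higman} G.~Higman. \emph{Finitely presented infinite simple groups}. Notes on Pure Mathematics 8, Australian National University (1974).

\bibitem{Nalecz} R.~Nalecz. \emph{An implementation of the solution to the conjugacy problem on Thompson's group $V$}. Senior project, Bard College (2018).

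\bibitem{Tarocchi} M.~Tarocchi. \emph{Conjugacy and period in symmetric diagram groups}. arXiv:2610.05255 (2026).

\end{thebibliography}

\end{document}
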